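\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sP}{\mathscr P}
\newcommand{\sH}{\mathscr H}

\begin{document}

\title{Multiple point spaces by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nu\~no-Ballesteros and Pe\~nafort Sanchis proved that there is exactly one way to assign to each finite holomorphic map $f\colon X\to Y$ between manifolds a closed subspace $D^k(f)\subseteq X^k$ which is compatible with unfoldings and which, for stable maps, is the closure of the strict multiple points. We give a short proof that uses no theorem of singularity theory. The ideal of $D^k(f)$ consists of the functions which extend, along every deformation of $f$, to functions vanishing on the strict multiple points, and Newton interpolation provides its generators. From these generators we also recover Mond's equations and the description of $D^2(f)$ by a quotient of ideals.
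\end{abstract}

\maketitle

\section*{Introduction}

A map $f\colon X\to Y$ may acquire new multiple points when it is perturbed. For this reason the closure $D^k_S(f)$ of the set of $k$-tuples of distinct points with a common image is too small to be used in families. The main theorem of Nu\~no-Ballesteros and Pe\~nafort Sanchis in \cite{NP} says that, for finite holomorphic maps between manifolds, this defect can be repaired in one and only one way without altering $D^k_S(f)$ for stable $f$. Our purpose is to give a simpler proof of this result, which is Theorem \ref{main} below.

The proof in \cite{NP} develops an idea of Gaffney \cite{Ga}: one chooses a local stable unfolding $F$ of $f$ and takes the special fibre of $D^k_S(F)$. The other treatments known to us, such as \cite{AM,Ho} in corank one and \cite{LPZ} in general, use the same construction. It needs Mather's theory to produce $F$, a comparison of the different choices of $F$ and of coordinates, and the openness of stability to glue the local pieces. A separate argument identifies $D^2(f)$ with the double point space of Mond \cite{Mo}. That argument combines the Cohen--Macaulay property with the corank one theory of Marar and Mond \cite{MM} and with transversality properties of stable maps.

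Here we define the ideal of $D^k(f)$ without making any choice, so that there is nothing to compare or to glue. A function belongs to the ideal if it extends, along every deformation of $f$, to a function vanishing on the strict multiple points. The only computation, Proposition \ref{key}, shows that generators are obtained by substituting an interpolating polynomial of $f$ into the equations of the strict multiple points of polynomial maps of degree $<k$. The existence part of the theorem follows at once, and the construction applies even to maps which are not finite. Stable unfoldings are needed only for uniqueness, and we obtain them from one application of the preparation theorem, with no vector fields.

The proof of the main theorem is complete at the end of Section \ref{secMult}. The remaining three sections treat the other results announced in the abstract of \cite{NP}. Mond's equations in corank one and for double points are two special cases of Proposition \ref{key}. For the formula
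$$D^2(f)=V\big((f\times f)^*\sI_{\Delta(Y)}:\sI_{\Delta(X)}\big),$$
which holds under the dimension hypotheses of Theorem \ref{quotient}, we keep the unmixedness argument of \cite{NP} and prove directly the algebraic lemma on which it rests.

Several ingredients have earlier sources. Interpolation in one variable is the basis of \cite{MM,Mo}. Interpolation in several variables with colliding nodes is due to Kergin \cite{Ke}, and it is used in \cite{AL,GS} to reduce questions on zeros of random fields to the polynomial case. The unfolding in Lemma \ref{stable} is that of Mather \cite{Mat}, with redundant parameters, and absorbing a perturbation into the parameters is an idea familiar from Martinet's approach to stability \cite{Mar}.

\section{Preliminaries}

All maps are holomorphic, and $X$, $Y$ are complex manifolds of positive dimensions $n$, $p$. A map is \emph{finite} if it is proper and has finite fibres. (The proofs are the same if one asks only for finite fibres.) Charts may be disconnected, so any finite set lies in a single chart.

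\begin{definition}
An \emph{unfolding} of $f\colon X\to Y$ over a pointed manifold $(S,s_0)$ is a map $F\colon\cX\to\cY$ commuting with given submersions $\cX\to S$ and $\cY\to S$, together with isomorphisms $i$, $j$ of $X$, $Y$ onto the fibres over $s_0$ such that $F\circ i=j\circ f$. A \emph{local unfolding} of $f$ on an open set $U\subseteq X$ is an unfolding of a restriction $f\colon U\to U'$, with $U'\subseteq Y$ open.
\end{definition}

Around any finite subset of $X$ and its image there are coordinates in which $F(u,x)=(u,f_u(x))$, $i(x)=(0,x)$ and $f_0=f$.

\begin{definition}
Let $A\subseteq X$ be finite. A \emph{deformation} of $f$ at $A$ is a germ $(t,x)\mapsto f_t(x)$ at $\{0\}\times A\subseteq\C^q\times X$, for some $q$, with $f_0=f$. Two deformations $f_t$, $f'_t$ are \emph{equivalent} if
$$f'_t\circ\phi_t=\psi_t\circ f_t$$
for some deformations $\phi_t$, $\psi_t$ of the identity maps at $A$ and $f(A)$. A finite map is \emph{stable} if, at each of its fibres, every deformation is equivalent to the constant one.
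\end{definition}

The proof of the main theorem uses the following three standard facts. For the first two see \cite[Chapters 2 and 3]{GR}, and for the third see \cite[Propositions 4 and 5]{Se}.
\begin{enumerate}
\item[(a)] (Preparation theorem.) Let $f\colon(X,A)\to(Y,y)$ be a multigerm such that the points of $A$ are isolated in $f^{-1}(y)$. Then $f$ has arbitrarily small finite representatives, the algebra $Q(f)=\cO_{X,A}/(f^*\mathfrak m_y)$ has finite dimension, and functions which span $Q(f)$ generate $\cO_{X,A}$ as a module over $\cO_{Y,y}$.
\item[(b)] If $f\colon X\to Y$ is finite, then $f_*\cO_X$ is coherent, with stalks $\cO_{X,f^{-1}(y)}$.
\item[(c)] Let $Z\subseteq\C^N$ be locally closed in the Zariski topology. At every point of $\C^N$, the ideal of holomorphic germs vanishing on $Z$ is generated by the polynomials vanishing on $Z$.
\end{enumerate}

\begin{lem}\label{stable}
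Let $f\colon X\to Y$ be a finite map and $A\subseteq X$ a finite set. Then $f$ has a finite stable local unfolding on some neighbourhood of $A$.
\end{lem}

\begin{proof}
Enlarge $A$ so that $A=f^{-1}(f(A))$ and take coordinates. Let $g$ be a column of $m$ functions, defined near $A$, which span the algebra $Q(f)$ of each fibre contained in $A$. Put
$$F(a,x)=\big(a,\,f(x)+a\,g(x)\big),$$
where $a$ is a $p\times m$ matrix. Passing to an unfolding does not change the algebra $Q$. Hence, by (a), $F$ is a finite map between suitable neighbourhoods of $\{0\}\times A$ and $\{0\}\times f(A)$, and $g$ generates $F_*\cO$ at the points of $\{0\}\times f(A)$. By (b), after shrinking the target and taking its preimage as source, $g$ generates $F_*\cO$ everywhere.

Let $F_t=(a_t,y_t)$ be a deformation of $F$ at any one of its fibres. By (a), $g$ also generates the source ring of the multigerm $(t,F_t)$ over its target ring. The components of $y_t-f-a_tg$ lie in the ideal generated by $t$, so
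$$y_t=f+(a_t+c_t\circ F_t)\,g$$
for some $p\times m$ matrix $c_t(a,y)$ of germs with $c_0=0$. This identity says that $F\circ\phi_t=\psi_t\circ F_t$, where
$$\phi_t=(a_t+c_t\circ F_t,\ x),\qquad \psi_t(a,y)=(a+c_t(a,y),\ y).$$
Both maps are the identity for $t=0$, so $F$ is stable.
\end{proof}

\section{Multiple points}\label{secMult}

Fix $k\geq2$. A point $w=(x^{(1)},\dots,x^{(k)})\in X^k$ is a \emph{strict multiple point} of $f$ if its entries are pairwise distinct and have the same image. The closure of the set of these points, with its reduced structure, is denoted by $D^k_S(f)$. Throughout this section, $w_0$ is a point of $X^k$ and $A$ is the set of its entries.

\begin{definition}
Let $h\in\cO_{X^k,w_0}$ and let $f_t$ be a deformation of $f$ at $A$. An \emph{extension of $h$ along $f_t$} is a holomorphic germ $(t,w)\mapsto h_t(w)$ at $(0,w_0)$ such that $h_0=h$ and
$$h_t(w)=0\quad\text{whenever $w$ is a strict multiple point of $f_t$.}$$
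The germs which extend along every deformation of $f$ at $A$ form an ideal, denoted by $\sJ^k(f)_{w_0}$.
\end{definition}

\begin{ex}
The cusp $f(x)=(x^2,x^3)$ has no strict double points. Nevertheless $1\notin\sJ^2(f)_0$, because the deformation $(x^2,x^3-t^2x)$ has the strict double point $(t,-t)$ for $t\ne0$. On the other hand $x+x'\in\sJ^2(f)_0$, since the first component of $(f_t(x)-f_t(x'))/(x-x')$ extends it along any $f_t$.
\end{ex}

\begin{rem}\label{equiv}
The same germs extend along equivalent deformations. Indeed, if $f'_t\circ\phi_t=\psi_t\circ f_t$, then $\phi_t^k=\phi_t\times\dots\times\phi_t$ takes the strict multiple points of $f_t$ onto those of $f'_t$. So $h_t$ is an extension along $f'_t$ if and only if $h_t\circ\phi_t^k$ is an extension along $f_t$.
\end{rem}

To compute the ideal we take coordinates. Let $V$ be the vector space of polynomial maps $\C^n\to\C^p$ of degree $<k$.

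\begin{lem}\label{newton}
For every germ $(s,z)\mapsto g(s,z)\in\C^p$ at $\{0\}\times A\subseteq\C^q\times\C^n$ there is a holomorphic germ $(s,w)\mapsto P(s,w)\in V$ at $(0,w_0)$ such that $P(s,w)$ and $g(s,\cdot)$ agree at $x^{(1)},\dots,x^{(k)}$.
\end{lem}

\begin{proof}
We use Newton's recursion. For $k=1$ take the constant polynomial $g(s,x^{(1)})$. For $k>1$ write, for $z$ near $A$,
$$g(s,z)=g(s,x^{(1)})+\sum_{\nu=1}^n\big(z_\nu-x^{(1)}_\nu\big)\,g_\nu(s,x^{(1)},z).$$
This is possible near the first entry of $w_0$ by Hadamard's lemma, and near any other point of $A$ because some $z_\nu-x^{(1)}_\nu$ is a unit there. Regard $(s,x^{(1)})$ as parameters and, by induction, replace each $g_\nu$ by a polynomial in $z$ of degree $<k-1$ which agrees with it at $x^{(2)},\dots,x^{(k)}$.
\end{proof}

Any such $P$ is called an \emph{interpolant} of $g$. Consider the locally closed set
$$Z=\{(v,w)\in V\times\C^{nk}\mid w\text{ is a strict multiple point of }v\},$$
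and let $H_1,\dots,H_N$ generate the ideal of polynomials vanishing on $Z$. They depend only on $n$, $p$ and $k$.

\begin{prop}\label{key}
Let $F(u,x)=(u,f_u(x))$, where $u\in\C^r$ and $r\geq0$, and let $P(u,w)$ be any interpolant of $f_u$ at $(0,w_0)$. At the point $u^{(1)}=\dots=u^{(k)}=0$, $w=w_0$, the ideal $\sJ^k(F)$ is generated by the components of the differences $u^{(l)}-u^{(1)}$ and the functions
$$H_\mu\big(P(u^{(1)},w),w\big),\qquad 1\le\mu\le N.$$
\end{prop}

\begin{proof}
We first extend these functions along an arbitrary deformation $F_t$. Taking the first $r$ components of $F_t$ as new coordinates $u$ in the source, we may assume by Remark \ref{equiv} that $F_t(u,x)=(u,f_{t,u}(x))$. Let $P_t(u,w)$ be an interpolant of $f_{t,u}$. Replacing it by $P_t-P_0+P$, which is another one, we may assume that $P_0=P$. At a strict multiple point of $F_t$, all the $u^{(l)}$ are equal and $(P_t(u^{(1)},w),w)\in Z$. Hence $u^{(l)}-u^{(1)}$ and $H_\mu(P_t(u^{(1)},w),w)$ are the required extensions.

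Conversely, let $h\in\sJ^k(F)$ and let $h_v$ be an extension of $h$ along the deformation
$$(u,x)\mapsto\big(u,f_u(x)+v(x)\big),\qquad v\in V.$$
We work modulo the differences $u^{(l)}-u^{(1)}$, that is, we set all the $u^{(l)}$ equal to $u$. If $(v,w)\in Z$, then $w$ is a strict multiple point of $f_u+v-P(u,w)$, because this map agrees with $v$ at the entries of $w$. Therefore $h_{v-P(u,w)}(u,w)$, as a germ in $(u,v,w)$ at $(0,P(0,w_0),w_0)$, vanishes on $\C^r\times Z$. By (c),
$$h_{v-P(u,w)}(u,w)=\sum_\mu b_\mu(u,v,w)\,H_\mu(v,w)$$
for some germs $b_\mu$. Now put $v=P(u,w)$.
\end{proof}

\begin{definition}[\cite{NP}]
A \emph{multiple point structure} assigns to every finite map $f\colon X\to Y$ a closed complex subspace $R^k(f)\subseteq X^k$. We consider two conditions:
\begin{itemize}
\item[M1.] $R^k(f)=D^k_S(f)$ whenever $f$ is stable.
\item[M2.] $R^k(f)\cap U^k=(i^k)^{-1}(R^k(F))$, as complex spaces, whenever $F$ is a finite local unfolding of $f$ on $U$.
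\end{itemize}
\end{definition}

\begin{thm}[\cite{NP}]\label{main}
Exactly one multiple point structure $D^k$ satisfies M1 and M2.
\end{thm}

\begin{proof}
An interpolant $P$ of $f$ at $w_0$ is also an interpolant at all nearby points. By Proposition \ref{key} with $r=0$, the functions $H_\mu(P(w),w)$ generate $\sJ^k(f)$ at all these points. So $\sJ^k(f)$ is a coherent ideal sheaf, and we let $D^k(f)$ be the subspace it defines.

To prove M2, write $F(u,x)=(u,f_u(x))$ and let $P(u,w)$ be an interpolant of $f_u$. Then $P(0,w)$ is an interpolant of $f$. Thus setting all $u^{(l)}=0$ in the generators of $\sJ^k(F)$ given by Proposition \ref{key} yields the generators of $\sJ^k(f)$.

To prove M1, note that every element of $\sJ^k(f)$ vanishes on $D^k_S(f)$. Conversely, a germ $h$ at $w_0$ vanishing on $D^k_S(f)$ extends along constant deformations, by $h_t=h$. Any deformation at $A$ can be prolonged by the constant one at the remaining points of $f^{-1}(f(A))$. If $f$ is stable, it is therefore equivalent to a constant deformation, and $h$ extends along it by Remark \ref{equiv}.

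Finally, let $R^k$ satisfy M1 and M2. Given $w_0$, Lemma \ref{stable} provides a finite stable local unfolding $F$ on a neighbourhood $U$ of $A$. Then $R^k(f)\cap U^k=(i^k)^{-1}(D^k_S(F))$, and the right-hand side does not depend on $R^k$.
\end{proof}

\begin{rem}
Neither the construction of $D^k(f)$ nor the proof of M2 uses finiteness. We do not compute the polynomials $H_\mu$ in general. The next two sections do so for $n=1$ and for $k=2$.
\end{rem}

\section{Equations in corank one}

A germ $f\colon(\C^n,0)\to(\C^p,0)$ of corank at most one, with $n\le p$, can be written as $f(u,y)=(u,f_u(y))$, where $u\in\C^{n-1}$ and $y\in\C$. Square brackets denote divided differences with respect to $y$.

\begin{prop}[\cite{MM}]\label{corank1}
At the origin, $D^k(f)$ is the subspace of $\{u^{(1)}=\dots=u^{(k)}\}\cong\C^{n-1}\times\C^k$ defined by the components of $f_u[y_1,\dots,y_l]$, for $2\le l\le k$.
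\end{prop}

\begin{proof}
Apply Proposition \ref{key} with $r=n-1$ and the Newton interpolant
$$\sum_{l=1}^k f_u[y_1,\dots,y_l]\,(z-y_1)\cdots(z-y_{l-1}).$$
A polynomial of degree $<k$ in one variable takes the same value at $k$ distinct points if and only if it is constant. So we can take as the $H_\mu$ the coefficients of $z,\dots,z^{k-1}$. For the interpolant, these coefficients are related to the divided differences in the statement by a triangular matrix with ones on the diagonal.
\end{proof}

\section{Equations of the double point space}

From now on $n\le p$, as is the case for finite maps. Let $M$ be a $p\times n$ matrix and $d$ a column of length $n$, both with indeterminate entries, and let $M'$, $d'$ be obtained by deleting the last column of $M$ and the last entry of $d$. In $R=\C[M,d]$ consider the ideal
$$K=\langle Md\rangle+I_n(M),$$
where $I_n(M)$ is generated by the $n\times n$ minors. Cramer's rule gives
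\begin{equation}\label{cramer}
\langle d\rangle\, I_n(M)\subseteq\langle Md\rangle.
\end{equation}
We use the classical fact that $I_n(M)$ is a prime ideal of codimension $p-n+1$ with Cohen--Macaulay quotient \cite[Section 2]{BV}. The properties of $K$ in Lemmas \ref{radical} and \ref{CM} are known from the theories of varieties of complexes \cite{DS} and of residual intersections \cite{HU}. We prove them directly, by inductions in the manner of Hochster and Eagon \cite{HE}.

\begin{lem}\label{radical}
The ideal of polynomials vanishing on $W=\{(M,d)\mid d\ne0,\ Md=0\}$ is $K$, and it is prime.
\end{lem}

\begin{proof}
The set $W$ is a vector bundle over $\C^n\setminus\{0\}$, hence irreducible, and $K$ vanishes on it. Let $H$ vanish on $W$. Since $W$ is invariant under scaling of $d$, we may assume that $H$ is homogeneous in $d$, of degree $e$. If $e=0$, then $H$ vanishes on all matrices of rank $<n$, so $H\in I_n(M)$.

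For $e>0$ we show that $H\in\langle Md\rangle$, by induction on $n+e$. View $H|_{d_n=0}$ as a polynomial in the last column of $M$. Its coefficients vanish when $d'\ne0$ and $M'd'=0$, so they lie in $\langle M'd'\rangle$ by induction (they are zero if $n=1$). Thus $H\equiv d_nH'$ modulo $\langle Md\rangle$, with $H'$ homogeneous of degree $e-1$ in $d$. As $W$ is irreducible, $H'$ vanishes on $W$. Hence $H'\in K$, and $d_nH'\in\langle Md\rangle$ by \eqref{cramer}.
\end{proof}

Let $\sI_{\Delta(X)}$, $\sI_{\Delta(Y)}$ be the ideal sheaves of the diagonals and put $\sP=(f\times f)^*\sI_{\Delta(Y)}$. Near any point of $X\times X$ we can write in coordinates, as in Lemma \ref{newton},
$$f(x)-f(x')=\alpha(x,x')\,(x-x')$$
with $\alpha$ a holomorphic $p\times n$ matrix. \emph{Mond's double point ideal} \cite{Mo} is $\sP+I_n(\alpha)$. Away from the diagonal it equals $\sP$, by \eqref{cramer}.

\begin{thm}[\cite{NP}]\label{mond}
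The space $D^2(f)$ is defined by Mond's double point ideal, for any choice of coordinates and of $\alpha$.
\end{thm}

\begin{proof}
For $k=2$ the space $V$ consists of the affine maps $z\mapsto b+Mz$, and $Z$ is given by the condition $(M,x-x')\in W$. By Lemma \ref{radical}, we can take as the $H_\mu$ the generators of $K$, with $d=x-x'$. Now apply Proposition \ref{key} with $r=0$ and the interpolant $z\mapsto f(x')+\alpha(x,x')(z-x')$.
\end{proof}

\section{Double points as a quotient of ideals}

\begin{lem}\label{CM}
The ideal $K$ has codimension $p$, and $R/K$ is Cohen--Macaulay.
\end{lem}

\begin{proof}
For $n=1$ we have $R/K=\C[d_1]$. For $n>1$ put
$$K_1=\langle d_n,M'd'\rangle+I_{n-1}(M'),\qquad K_2=\langle d\rangle+I_n(M).$$
Then $K+\langle d_n\rangle=K_1\cap K_2$. Indeed, in degree zero with respect to $d$ both sides agree with $I_n(M)$, because $I_n(M)\subseteq I_{n-1}(M')$, and in positive degrees both agree with $\langle d_n,M'd'\rangle$, by \eqref{cramer}. By induction and the result on maximal minors, the ideals $K_1$, $K_2$ and $K_1+K_2=\langle d\rangle+I_{n-1}(M')$ have Cohen--Macaulay quotients and codimensions $p+1$, $p+1$ and $p+2$. Counting depths in
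$$0\to R/(K_1\cap K_2)\to R/K_1\oplus R/K_2\to R/(K_1+K_2)\to0,$$
we see that $K+\langle d_n\rangle$, which has codimension $p+1$, has a Cohen--Macaulay quotient. The claim follows because $d_n$ is a nonzero homogeneous element of the graded domain $R/K$.
\end{proof}

\begin{thm}[\cite{NP}]\label{quotient}
Assume that $\dim D^2(f)=2n-p$ and that the set of points where $f$ has corank $\ge2$ has dimension $<2n-p$. Then $D^2(f)$ is defined by $\sH=\sP:\sI_{\Delta(X)}$.
\end{thm}

\begin{proof}
Write $\sJ=\sJ^2(f)$. By Theorem \ref{mond} and \eqref{cramer} we have $\sJ\subseteq\sH$, with equality away from the diagonal. Equality also holds at $(x,x)$ if $f$ has corank at most one at $x$. Indeed, by Proposition \ref{corank1}, modulo $u-u'$ we have $\sP=(y-y')\sJ$ and $\sI_{\Delta(X)}=\langle y-y'\rangle$. So $\sH/\sJ$ is a coherent subsheaf of $\cO_{D^2(f)}$ whose support has dimension $<2n-p$.

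Locally, $D^2(f)$ is isomorphic to the subspace of $\C^{2n}\times V(K)$ given by the $np+n$ equations $M=\alpha(x,x')$ and $d=x-x'$. By Lemma \ref{CM}, $\C^{2n}\times V(K)$ is Cohen--Macaulay of dimension $(2n-p)+(np+n)$. Since $\dim D^2(f)=2n-p$, these equations form a regular sequence, and $D^2(f)$ is Cohen--Macaulay of pure dimension $2n-p$. In particular it has no embedded components, and therefore $\sH/\sJ=0$.
\end{proof}

\end{document}
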